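\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vo}{\mathbf{0}}

\begin{document}

\title{Short proofs of Kovács's theorems on perfect matchings of $\ff_2^n$ with prescribed differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
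\maketitle

\begin{abstract}
Balister, Győri and Schelp asked whether every zero-sum list of $2^{n-1}$ nonzero vectors of $\ff_2^n$ is the list of differences of a perfect matching of $\ff_2^n$. Kovács proved this for lists with at most $n-2\log_2 n-1$ distinct values and, for large $n$, for lists in which one value fills at least a fraction $\frac12+\eps$ of the places. We give short, self-contained proofs of both theorems, using only greedy choices and one count of paths of length two. The second proof allows $\eps$ to be exponentially small in $n$.
\end{abstract}

\section{Introduction}

The subject of this paper is a pairing problem raised by Balister, Győri and Schelp \cite{BGS}.

\begin{conjecture}[\textit{Main conjecture}]\label{main}
Put $m=2^{n-1}$, where $n\ge2$. For any nonzero vectors $\vd_1,\dots,\vd_m\in\ff_2^n$ with sum $\vo$, repetitions being allowed, there is a partition of $\ff_2^n$ into $m$ pairs whose differences are $\vd_1,\dots,\vd_m$.
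\end{conjecture}

Its proposers settled the case in which one value occurs at least $m/2$ times and all multiplicities are even. If all the differences lie outside a linear hyperplane, the statement follows from a theorem of Hall \cite{Hall}; see \cite{HKRS}. We will reprove the two main results of Kovács \cite{Kovacs}:

\begin{theorem}[Kovács]\label{few}
Conjecture \ref{main} holds for every list with at most $n-2\log_2 n-1$ distinct values.
\end{theorem}

\begin{theorem}[Kovács]\label{many}
Let $\eps>0$, and let $n$ be sufficiently large in terms of $\eps$. Then Conjecture \ref{main} holds for every list in which some value occurs at least $(\frac12+\eps)m$ times.
\end{theorem}

Both proofs in \cite{Kovacs} decompose the differences into circuits modulo the most frequent value $\vu$. Circuits of the wrong parity must then be merged in pairs, which takes a probabilistic argument and an appendix of small cases. The proof of Theorem \ref{many} also uses a result of Bonin and Qin to extract affine subspaces of growing dimension, and an inductive analysis of the sets that can block such a subspace.

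Other proofs are available through stronger results. Golowich and Kim \cite{GK} allow up to $n$ distinct values, by an induction with several cases that starts from the verification for $n\le5$ reported in \cite{BGS}. Very recently, Zabokritskiy \cite{Z} proved Conjecture \ref{main} in full. That proof writes a signed count of the matchings as a coefficient of a Pfaffian, expands the logarithm of the Pfaffian into traces, and determines the $2$-adic valuation of the count by a parity argument on binary trees. Our argument does not reach the full conjecture. It gives Theorems \ref{few} and \ref{many} by a direct construction of the matching, and it relies on none of the results or tools just mentioned.

In Section 2 we prove Theorem \ref{few}. The new point is to add $\vu$ to every difference and to take circuits in $\ff_2^n$ itself, rather than modulo $\vu$. There is then no parity to correct and nothing to merge (Lemma \ref{split}). The rest of the section is a shortened form of Kovács's construction by layers.

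In Section 3 we prove Theorem \ref{many}. We set aside a small reserve, and outside it we place the differences two or four at a time until we get stuck. Only $O_\eps(2^{n/2})$ differences other than $\vu$ are then left. We place these without regard to the earlier ones, and move whatever they collide with into the reserve.

\subsection{Notation and preliminaries}

Write $V=\ff_2^n$, $N=2^n=2m$ and $[k]=\{1,\dots,k\}$. Fix a list as in Conjecture \ref{main}, and let $\vu$ be one of its most frequent values. Two points of $V$ are \textit{congruent} if they lie in the same coset of $\langle\vu\rangle=\{\vo,\vu\}$. We will work with the multiset
\[
E=\{\vd_i+\vu:\ i\in[m],\ \vd_i\ne\vu\}.
\]
It contains neither $\vo$ nor $\vu$, and the number of copies of $\vu$ in the list is $m-|E|$. As $m$ is even, the sum of $E$ is $\sum_{i=1}^m(\vd_i+\vu)=\vo$.

\begin{definition}
A \textit{cycle} of length $k\ge2$ is a sequence $(\vx_1,\dots,\vx_k)$ of pairwise incongruent points of $V$, indexed modulo $k$. It \textit{covers} the $2k$ points $\vx_j$ and $\vx_j+\vu$. Its \textit{steps} are the $k$ vectors $\vx_j+\vx_{j+1}$, counted with multiplicity.

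A \textit{packing} is a family of cycles which cover pairwise disjoint sets, and whose steps together form a submultiset of $E$. It is \textit{complete} if they form all of $E$.
\end{definition}

The steps of a cycle sum to $\vo$, and they do not change when the cycle is translated. A cycle $(\vx,\vx+\ve)$ of length $2$ uses the step $\ve$ twice; this is the configuration used in \cite{BGS}. The following reduction is the construction of \cite[Proposition 2.9]{Kovacs} in our notation.

\begin{lemma}\label{reduction}
If a complete packing exists, then so does the required perfect matching.
\end{lemma}

\begin{proof}
The points covered by a cycle are partitioned by the pairs $\{\vx_j,\vx_{j+1}+\vu\}$. The difference of such a pair is the corresponding step plus $\vu$, so a complete packing realizes all the differences other than $\vu$. The uncovered points form $m-|E|$ cosets of $\langle\vu\rangle$, one for each copy of $\vu$.
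\end{proof}

\section{Perfect matching when there are few distinct differences}

\subsection{Cycles from circuits}

In the next lemma the cycles are not required to cover disjoint sets.

\begin{lemma}\label{split}
Every zero-sum submultiset of $E$ can be split into parts, each of which is the multiset of steps of a cycle of length at most $n+1$.
\end{lemma}

\begin{proof}
Split it into minimal nonempty zero-sum parts (circuits), and let $\{\ve_1,\dots,\ve_k\}$ be one of them. Then $k\ge2$, since $\vo\notin E$. Any $k-1$ of these vectors are linearly independent, so $k\le n+1$.

We first number the vectors so that no interval of indices gives the sum $\vu$. There is nothing to do unless $\sum_{j\in A}\ve_j=\vu$ for some $A\subseteq[k]$. In that case the index sets with sum $\vu$ are exactly $A$ and $[k]\setminus A$: the symmetric difference of two such sets has sum $\vo$, so by minimality it is $\emptyset$ or $[k]$. Both sets have at least two elements, since $\vu\ne\vo$ and $\vu\notin E$. Renumber so that $1,3\in A$ and $2,4\notin A$. Then neither set is an interval.

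By minimality, no nonempty proper interval gives the sum $\vo$ either. Hence the points $\vx_j=\ve_1+\dots+\ve_j$, $j\in[k]$, are pairwise incongruent. As $\vx_k=\vo$, they form a cycle with steps $\ve_2,\dots,\ve_k,\ve_1$.
\end{proof}

\subsection{Proof of Theorem \ref{few}}

\noindent\textbf{Theorem \ref{few}.} \textit{Conjecture \ref{main} holds for every list with at most $n-2\log_2 n-1$ distinct values.}

\begin{proof}
Let $t$ be the number of distinct values, and let $U$ be their span. Call the cosets of $U$ \textit{layers}. The hypothesis gives $t^22^t\le n^22^t\le m$, and $\vu$ occurs at least $m/t$ times, so
\begin{equation}\label{slack}
t|U|\le t2^t\le m/t\le m-|E|.
\end{equation}
Remove pairs of equal vectors from $E$ for as long as possible, and let $p_\ve$ be the number of removed pairs with value $\ve$. We build a complete packing in two phases.
\medskip

\noindent\textit{Phase 1.} Fewer than $t$ vectors remain, and their sum is $\vo$. Lemma \ref{split} turns them into fewer than $t$ cycles. Since $U$ contains $\vu$ and all the steps, each of these cycles covers points of a single layer. Translate each cycle into a layer of its own.
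\medskip

\noindent\textit{Phase 2.} Let $\ve$ be one of the $t-1$ distinct elements of $E$. Every layer splits into $|U|/4$ cosets $\vx+\langle\vu,\ve\rangle$, and such a coset is exactly the set covered by the cycle $(\vx,\vx+\ve)$. So the pairs with value $\ve$ fit into $\lceil4p_\ve/|U|\rceil$ unused layers.
\medskip

Since $\sum_\ve2p_\ve\le|E|$, the two phases together need at most $2|E|/|U|+2t$ layers. By \eqref{slack} this is at most $2m/|U|$, the number of layers available. Lemma \ref{reduction} completes the proof.
\end{proof}

\section{Perfect matching when most differences are equal}

\subsection{Short cycles in dense sets}

Call a cycle \textit{short} if its length is $2$ or $4$. We find short cycles by the counting argument of Kővári, Sós and Turán \cite{KST}. For its version in properly edge-coloured graphs, see Keevash, Mubayi, Sudakov and Verstraëte \cite{KMSV}.

\begin{lemma}\label{short}
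Let $\eps>0$, let $F\subseteq V$ satisfy $|F|\ge(1+\eps)N/2$, and let $D$ be a submultiset of $E$ with $|D|>\sqrt{5N}/\eps$. Then there is a short cycle of points of $F$ whose steps form a submultiset of $D$.
\end{lemma}

\begin{proof}
For each $\ve\in D$ we have $|F\cap(F+\ve)|\ge2|F|-N\ge\eps N$. In particular, a repeated element of $D$ gives a suitable cycle of length $2$, so we may assume that $D$ is a set.

Join two points of $F$ when their sum lies in $D$. The degrees in this graph add up to at least $\eps N|D|$. By the Cauchy--Schwarz inequality, the number of walks $(\vx,\vw,\vy)$ is
\[
\sum_{\vw\in F}\deg(\vw)^2\ge\frac{(\eps N|D|)^2}{N}>5N^2.
\]
At most $2N^2$ of these walks have $\vx$ congruent to $\vy$. Hence some two incongruent points $\vx,\vy$ have at least four common neighbours. Let $\vw$ be one of them, and choose another, $\vw'$, with $\vw+\vw'\notin\{\vo,\vu,\vx+\vy\}$.

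Adjacent points are never congruent, so $(\vx,\vw,\vy,\vw')$ is a cycle. The sum of any two of its four steps is $\vx+\vy$, $\vw+\vw'$ or $\vx+\vy+\vw+\vw'$. None of these is zero, so the steps are four distinct elements of $D$.
\end{proof}

\subsection{A reserve for short cycles}

We also need a small set containing many translates of every short cycle. Sets containing a translate of every $k$-element set were studied by Alon, Bukh and Sudakov \cite{ABS}, and the union of subspaces below is a standard example (see also \cite{KLSS}).

\begin{lemma}\label{reserve}
Let $c$ be a positive integer with $4c<n$. There is a union $R$ of $\langle\vu\rangle$-cosets with $|R|\le4N/2^c$ such that, for every short cycle $C$, there are at least $N/2^{4c}$ vectors $\vz$ for which $\vz+C$ covers only points of $R$.
\end{lemma}

\begin{proof}
Take a surjective linear map $(\varphi_1,\varphi_2,\varphi_3,\varphi_4)\colon V\to(\ff_2^c)^4$ which vanishes at $\vu$, and let $R$ be the union of the four kernels $\ker\varphi_j$. If $C=(\vx_1,\dots,\vx_k)$ with $k\le4$, then at least $N/2^{4c}$ vectors $\vz$ satisfy $\varphi_j(\vz)=\varphi_j(\vx_j)$ for all $j\in[k]$. For such a $\vz$, both $\vz+\vx_j$ and $\vz+\vx_j+\vu$ lie in $\ker\varphi_j$.
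\end{proof}

\subsection{Proof of Theorem \ref{many}}

\noindent\textbf{Theorem \ref{many}.} \textit{Let $\eps>0$, and let $n$ be sufficiently large in terms of $\eps$. Then Conjecture \ref{main} holds for every list in which some value occurs at least $(\frac12+\eps)m$ times.}

\begin{proof}
Let $c$ be the least positive integer with $2^c\ge8/\eps$, and put $s=\sqrt{5N}/\eps$. For large $n$ we have
\begin{equation}\label{large}
4c<n,\qquad 2s(n+1)<N,\qquad 40s<N/2^{4c}.
\end{equation}
Take $R$ from Lemma \ref{reserve}, so that $|R|\le\eps N/2$. We build a complete packing in three phases. The last two use the following observation: if $C$ is a cycle of length $k$ and $S$ is a union of $\langle\vu\rangle$-cosets, then $\vz+C$ covers a point of $S$ for at most $k|S|$ vectors $\vz$.
\medskip

\noindent\textit{Phase 1.} Take a maximal packing $\mathcal P$ of short cycles that covers no point of $R$. Let $D$ be the unused part of $E$, and let $F$ be the set of uncovered points outside $R$. The packing covers at most $2|E|\le(\frac12-\eps)N$ points, so $|F|\ge(1+\eps)N/2$. As $F$ is a union of $\langle\vu\rangle$-cosets, a cycle as in Lemma \ref{short} could be added to $\mathcal P$. Therefore $|D|\le s$.
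\medskip

\noindent\textit{Phase 2.} The sum of $D$ is $\vo$, because this holds for $E$ and for the steps of each cycle. So Lemma \ref{split} turns $D$ into cycles of length at most $n+1$. Ignoring $\mathcal P$ and $R$, translate these cycles one at a time so that they cover pairwise disjoint sets. This is possible, since at each stage there are at most $2s$ points to avoid, and they exclude at most $2s(n+1)<N$ translation vectors.
\medskip

\noindent\textit{Phase 3.} The cycles of Phase 2 cover at most $s$ cosets of $\langle\vu\rangle$, so at most $s$ cycles of $\mathcal P$ share a covered point with them. Translate these members of $\mathcal P$ into $R$ one at a time, avoiding the points covered in Phase 2 and those covered by the cycles already moved. There are at most $2s+8s$ points to avoid. They exclude at most $40s$ translation vectors, while Lemma \ref{reserve} offers at least $N/2^{4c}$. By \eqref{large}, every move can be made.
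\medskip

The cycles of $\mathcal P$ that stayed in place cover no point of $R$ and no point covered in Phase 2. Thus all our cycles now cover pairwise disjoint sets. Their steps make up $E$, so Lemma \ref{reduction} gives the matching.
\end{proof}

\begin{remark}
The size of $n$ was used only in \eqref{large}. For $n\ge60$ and $\eps=2^{5-n/10}$ we have $s<2^{3n/5-3}$ and $2^{4c}<(16/\eps)^4=2^{2n/5-4}$, and \eqref{large} follows. So the construction works whenever a fraction $\frac12+2^{5-n/10}$ of the differences are equal. The parameters chosen in \cite{Kovacs} require an excess over $\frac12$ of order $n^{-1/3}$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{ABS} N. Alon, B. Bukh and B. Sudakov, Discrete Kakeya-type problems and small bases, \textit{Israel J. Math.} 174 (2009), 285--301.

\bibitem{BGS} P. N. Balister, E. Győri and R. H. Schelp, Coloring vertices and edges of a graph by nonempty subsets of a set, \textit{European J. Combin.} 32 (2011), 533--537.

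\bibitem{GK} L. Golowich and C. Kim, New classes of set-sequential trees, \textit{Discrete Math.} 343 (2020); arXiv:1710.02906.

\bibitem{Hall} M. Hall, Jr., A combinatorial problem on abelian groups, \textit{Proc. Amer. Math. Soc.} 3 (1952), 584--587.

\bibitem{HKRS} H. D. L. Hollmann, K. Khathuria, A.-E. Riet and V. Skachek, On some batch code properties of the simplex code, \textit{Des. Codes Cryptogr.} 91 (2023), 1595--1605.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstraëte, Rainbow Turán problems, \textit{Combin. Probab. Comput.} 16 (2007), 109--126.

\bibitem{KLSS} S. Kopparty, V. F. Lev, S. Saraf and M. Sudan, Kakeya-type sets in finite vector spaces, \textit{J. Algebraic Combin.} 34 (2011), 337--355.

\bibitem{Kovacs} B. Kovács, Finding a perfect matching of $\ff_2^n$ with prescribed differences, arXiv:2310.17433 (version dated September 3, 2024).

\bibitem{KST} T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, \textit{Colloq. Math.} 3 (1954), 50--57.

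\bibitem{Z} A. L. Zabokritskiy (Yohananov), A proof of the Balister--Győri--Schelp conjecture on perfect matchings with prescribed differences, arXiv:2611.32557 (2026).

\end{thebibliography}

\end{document}
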